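\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\Fe}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharpness of the Hal\'asz--Tur\'an density theorem\\ for the Beurling $\zeta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hal\'asz and Tur\'an proved that the Lindel\"of hypothesis allows only $O(T^\ve)$ zeros of height at most $T$ in any half-plane $\Re s\ge\sigma>3/4$. Tur\'an expected the same for every $\sigma>1/2$. We decide this question for Beurling zeta functions, in the negative. We construct a system of generalized primes whose zeta function satisfies the Lindel\"of hypothesis in $\Re s>1/2$ and has $T^{1/2+o(1)}$ zeros with $\Re s\ge 3/4$ up to every large height $T$.

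We also verify that the density theorems of Hal\'asz--Tur\'an and of Ingham hold for all Beurling systems satisfying the Lindel\"of hypothesis. In this class, therefore, the abscissa $3/4$ is best possible, and so is Ingham's exponent at that abscissa: the optimal density exponent jumps there from $1/2$ to $0$. A second construction shows that it tends to $1$ at the critical line.
\end{abstract}

{\bf MSC 2020 Subject Classification.} Primary 11N80; Secondary 11M26, 11M41, 42A05.

{\bf Keywords and phrases.} {\it Beurling zeta function, Lindel\"of hypothesis, density estimates for zeta zeros, Hal\'asz--Tur\'an theorem, Gauss sums, rank-metric codes.}

\section{Introduction}

\subsection{Generalized primes and the Lindel\"of hypothesis.}
A \emph{Beurling system} \cite{Beur,DZ} is a free commutative monoid $\G$ on generators $p_1,p_2,\dots$, called primes, with a multiplicative norm such that $1<|p_1|\le|p_2|\le\dots\to\infty$. We write $s=\sigma+it$ and put
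\[
\N(x):=\sum_{|g|\le x}1,\qquad \pi(x):=\sum_{|p|\le x}1,\qquad
\zeta(s):=\sum_{g\in\G}|g|^{-s}=\prod_p(1-|p|^{-s})^{-1}.
\]
Further, $N(\sigma,T)$ is the number of zeros $\rho=\beta+i\gamma$ of $\zeta$ with $\beta\ge\sigma$ and $|\gamma|\le T$.

\begin{definition}
Let $0<\theta<1$. The system $\G$ satisfies $LH(\theta)$ if the series for $\zeta$ converges for $\sigma>1$, the function $\zeta(s)-\kappa/(s-1)$ extends holomorphically to $\sigma>\theta$ for some $\kappa>0$, and for all $\delta,\ve>0$
\[
\zeta(s)\ll_{\delta,\ve}|t|^\ve\qquad(\sigma\ge\theta+\delta,\ |t|\ge1).
\]
\end{definition}

For the natural numbers, $LH(1/2)$ is the classical Lindel\"of hypothesis. In general $LH(\theta)$ implies $\N(x)=\kappa x+O(x^{\theta+\ve})$, that is, Knopfmacher's Axiom A with every exponent above $\theta$ (Lemma \ref{l:LH}). It can hold only if $\theta\ge1/2$ (Remark \ref{r:half}).

\subsection{What the Lindel\"of hypothesis says about the zeros.}
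For the Riemann zeta function, Ingham \cite{Ing} deduced from the Lindel\"of hypothesis that
\begin{equation}\label{Ingham}
N(\sigma,T)\ll T^{2(1-\sigma)+\ve}\qquad(1/2<\sigma<1).
\end{equation}
Tur\'an expected that it implies even $N(\sigma,T)\ll T^\ve$ for every $\sigma>1/2$; see \cite{Tur,HT}. In 1969 Hal\'asz and Tur\'an \cite{HT} obtained half of this range:
\begin{equation}\label{HT}
N(\sigma,T)\ll T^{\ve}\qquad(\sigma>3/4).
\end{equation}
Another proof was given by Pintz \cite{Pin22}. The abscissa $3/4$ comes from Hal\'asz's inequality for large values of Dirichlet polynomials. It reappears in the extensions to other Dirichlet series, both in \cite{HT} and in the recent work of Pintz \cite{Pin26}, where the hypothesis in $\sigma\ge\theta$ leads to the abscissa $(1+\theta)/2$.

The estimates \eqref{Ingham} and \eqref{HT} do not fit together, since at $\sigma=3/4$ the first gives only $T^{1/2+\ve}$. One may well suspect that this jump is a defect of the method. For the Riemann zeta function itself the matter is subsumed by the Riemann hypothesis, of which a proof has recently been announced (see the account in \cite{Pin26}; nothing below depends on it). The question about the implication remains: how many zeros can an Euler product of Lindel\"of growth have? Beurling systems are the natural setting for it.

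Under Axiom A alone much is known. A Carlson type estimate was proved by R\'ev\'esz \cite{Rev22} for integer norms subject to a Ramanujan type condition. These restrictions were removed by R\'ev\'esz \cite{RevC} and by Broucke and Debruyne \cite{BD}, and better exponents were found in \cite{Bro,RP}. In the other direction, following Diamond, Montgomery and Vorhauer \cite{DMV}, systems satisfying Axiom A and having a power of $T$ zeros were constructed in \cite{BD,Bro}. Axiom A, however, permits $\zeta$ to grow like a power of $|t|$. To our knowledge, no system was known that satisfies $LH(\theta)$ and violates $N(\sigma,T)\ll T^\ve$ for some $\sigma>\theta$.

\subsection{Aim and results.}
Our main result shows that Tur\'an's expectation fails for Beurling systems, in the whole range left open by \eqref{HT}.

\begin{theorem}\label{th:main}
Let $1/2\le\theta<1$. There is a Beurling system satisfying $LH(\theta)$, and even
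\begin{equation}\label{growth}
|\zeta(s)|\le\exp\Big(C_\delta\sqrt{\log(|t|+2)}\Big)\qquad(\sigma\ge\theta+\delta,\ |t|\ge1)
\end{equation}
for every $\delta>0$, such that with a constant $C$ and for all sufficiently large $T$
\begin{equation}\label{manyzeros}
N\Big(\frac{1+\theta}2,T\Big)\ge T^{1/2}\exp\big(-C(\log T)^{4/5}\big).
\end{equation}
\end{theorem}

Neither the abscissa nor the exponent $1/2$ in \eqref{manyzeros} can be increased. Indeed, Theorem \ref{th:upper} below extends \eqref{Ingham} and \eqref{HT} to all systems satisfying $LH(\theta)$. Theorem \ref{th:near} gives a larger number of zeros when $\sigma$ is close to $\theta$.

To summarize the case $\theta=1/2$, let $E(\sigma)$ be the supremum of
\[
\limsup_{T\to\infty}\frac{\log(1+N(\sigma,T))}{\log T}
\]
over all systems satisfying $LH(1/2)$. The three theorems give
\begin{gather}
E(3/4)=1/2,\qquad E(\sigma)=0\quad(3/4<\sigma<1),\notag\\
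\max\big(1/2,\,(3-4\sigma)^2\big)\le E(\sigma)\le2(1-\sigma)\qquad(1/2<\sigma<3/4).\label{Erange}
\end{gather}

Here is the idea of the construction, for $\theta=1/2$. A zero at $3/4+i\gamma$ contributes a term $-x^{-1/4+i\gamma}$ to the normalized density of the primes. For small $x$, many such terms would make this density negative, so a majorant of their sum has to be added. To keep the Lindel\"of hypothesis, the oscillating terms of the majorant should be $O(x^{-1/2+\ve})$. We therefore want a signed measure with very many Fourier coefficients of size $x^{-1/4}$, dominated by a probability measure whose nontrivial coefficients are all $O(x^{-1/2+\ve})$.

For the majorant we take the uniform distribution on the fractions $v/q$ with prime denominators $q\asymp\sqrt x$, whose small Fourier coefficients were exploited by Kaufman \cite{Kau}. For the signs we take the Legendre symbols $(\frac vq)$. By the evaluation of the Gauss sum, the signed measure then has a large coefficient at every perfect square. Thus the squares, the familiar extremal set for the large sieve, supply the exponent $1/2$. The device of building $\zeta$ from vertically shifted factors and then discretizing at random is due to \cite{DMV}.

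Section \ref{sec:lemmata} collects auxiliary results. In \S\ref{sec:transfer} we turn pairs of trigonometric polynomials into Beurling systems. Theorem \ref{th:main} is proved in \S\ref{sec:main}. The second construction is in \S\ref{sec:near}, and the upper bounds are in \S\ref{sec:upper}. Throughout, $h:=1-\theta$, and implied constants may depend on $\theta$, on $\ve$ and on the system.

\section{Lemmata on Beurling $\zeta$ functions and their factors}\label{sec:lemmata}

\subsection{The integers under the Lindel\"of hypothesis.}

\begin{lemma}\label{l:LH}
Assume $LH(\theta)$. Then for $X\ge1$ and real $t$
\begin{equation}\label{SX}
S_X(t):=\sum_{g\in\G}e^{-|g|/X}|g|^{-it}=\kappa\Gamma(1-it)X^{1-it}+O\big(X^{\theta+\ve}(|t|+2)^\ve\big).
\end{equation}
Moreover, $\N(x)=\kappa x+O(x^{\theta+\ve})$.
\end{lemma}

\begin{proof}
For \eqref{SX}, move the line of integration in $\frac1{2\pi i}\int_{(2)}\zeta(w+it)\Gamma(w)X^w\,dw$ to $\Re w=\theta+\ve<1$. In the same way
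\[
\N_1(x):=\int_0^x\N(y)\,dy=\frac{\kappa x^2}2+\frac1{2\pi i}\int_{(\theta+\ve)}\zeta(s)\frac{x^{s+1}}{s(s+1)}\,ds.
\]
Now $\N(x)$ lies between $\N_1(x)-\N_1(x-1)$ and $\N_1(x+1)-\N_1(x)$. On the line of integration we have $(x\pm1)^{s+1}-x^{s+1}\ll x^{\theta+\ve}\min(|s|,x)$ for $x\ge2$. So both differences are $\kappa x+O(x^{\theta+2\ve})$.
\end{proof}

\subsection{Passing from continuous to discrete primes.}
We use Theorem 1.2 of \cite{BV}.

\begin{lemma}[Broucke--Vindas]\label{l:BV}
Let $\Pi$ be nondecreasing, right continuous and unbounded on $[1,\infty)$, with $\Pi(1)=0$ and $\Pi(x)\ll x/\log x$. Then there is a Beurling system such that $|\pi(x)-\Pi(x)|\le2$ and, for all $x\ge1$ and real $t$,
\[
R(x,t):=\sum_{|p|\le x}|p|^{-it}-\int_1^xy^{-it}\,d\Pi(y)\ll\sqrt x+\sqrt{\frac{x\log(|t|+1)}{\log(x+1)}}.
\]
\end{lemma}

The following consequence is also essentially contained in \cite{BV}.

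\begin{lemma}\label{l:discrete}
The zeta function of this system satisfies
\[
\zeta(s)=\exp\Big(Z(s)+\int_1^\infty x^{-s}\,d\Pi(x)\Big)\qquad(\sigma>1),
\]
where $Z$ is holomorphic in $\sigma>1/2$, is real on the real axis, and satisfies $Z(s)\ll_\delta\sqrt{\log(|t|+2)}$ for $\sigma\ge1/2+\delta$.
\end{lemma}

\begin{proof}
We have $Z(s)=\int_1^\infty x^{-s}\,d(\pi-\Pi)(x)+\sum_p\sum_{j\ge2}|p|^{-js}/j$. The double sum is holomorphic and bounded for $\sigma\ge1/2+\delta$. The integral converges locally uniformly in $\sigma>0$, because $\pi-\Pi$ is bounded. For $\sigma>1/2$ it equals $\sigma\int_1^\infty R(x,t)x^{-\sigma-1}\,dx$, which gives the estimate.
\end{proof}

\subsection{The factor attached to a majorized trigonometric polynomial.}

\begin{definition}
Let $K\ge2$ be an integer. A \emph{$K$-pair} consists of two real, even trigonometric polynomials
\[
A(y)=\sum_{|n|<K}a(n)e^{iny},\qquad B(y)=\sum_{|n|<K}b(n)e^{iny}
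\]
such that $a(0)=1$ and $2|B(y)|\le A(y)$ for all real $y$.
\end{definition}

The coefficients of a $K$-pair are real and even in $n$, with $|a(n)|\le1$ and $|b(n)|\le1/2$.

Take a $K$-pair, an integer $M\ge2$, and real numbers $r\ge2$, $0<c\le1/2$ and $\Delta\ge2\pi$. Put
\[
\Phi(z):=(1+z/r)^{-M},\qquad \Phi_n(s):=\Phi(s-1-in\Delta),\qquad J:=\Big\lceil\frac{\log2K}{\log 2}\Big\rceil,
\]
and define
\begin{equation}\label{Fdef}
F(s):=\prod_{0<|n|<K}\Big\{\big(1-c\,b(n)\Phi_n(s)\big)\exp\sum_{j=1}^J\frac{(c\,a(n)\Phi_n(s))^j}{j}\Big\}.
\end{equation}
This function is holomorphic and bounded in $\sigma\ge0$. The factors $1-c\,b(n)\Phi_n$ will provide the zeros. The exponentials provide the lower bound \eqref{flower} below, which does not depend on $K$.

\begin{lemma}\label{l:block}
For $\sigma>1$ we have $F(s)=\exp\int_0^\infty e^{-(s-1)u}f(u)\,du$, where $f$ is real and
\begin{align}
f(u)&\ge-2cMr\,\frac{1-e^{-u}}u&&(u>0),\label{flower}\\
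\int_v^{v+1}|f(u)|\,du&\le\frac{32\,cMr}{1+v}&&(v\ge0).\label{fupper}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge1$ consider the real trigonometric polynomial
\[
P_j(y):=\sum_{0<|n|<K}\big(\mathbf 1_{j\le J}\,a(n)^j-b(n)^j\big)e^{iny}.
\]
We claim that $P_j\ge-2$. Form convolutions with respect to $dy/2\pi$ on the circle. Since $|B|\le A$, we have $A^{*j}-B^{*j}\ge0$. So for $j\le J$
\[
P_j=A^{*j}-B^{*j}-1+b(0)^j\ge-2.
\]
For $j>J$ we simply have $|P_j|\le2K2^{-j}\le1$, and the claim follows.

As $P_j$ has mean value $0$, the mean value of $|P_j|$ is at most $4$. The function $P_j(\Delta u)$ has the period $2\pi/\Delta\le1$, whence
\begin{equation}\label{Pmean}
\int_v^{v+1}|P_j(\Delta u)|\,du\le8.
\end{equation}

Let $w_\nu(x):=e^{-x}x^\nu/\nu!$. Euler's integral gives
\[
\frac{\Phi(z)^j}j=M\int_0^\infty e^{-zu}\,w_{jM}(ru)\,\frac{du}u\qquad(\Re z>-r).
\]
For $\sigma>1$ we have $|\Phi_n(s)|\le1$, so we may expand the logarithms of the factors of \eqref{Fdef}. This yields the stated representation with
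\[
f(u):=\frac Mu\sum_{j\ge1}c^j\,w_{jM}(ru)\,P_j(\Delta u).
\]
Since $\sum_{j\ge1}w_{jM}(ru)\le1-e^{-ru}\le r(1-e^{-u})$, the bound $P_j\ge-2$ gives \eqref{flower}. Also $w_{jM}(ru)/u\le\min(r,1/u)\le2r/(1+u)$ and $\sum_jc^j\le2c$. Together with \eqref{Pmean} this gives \eqref{fupper}.
\end{proof}

\section{From trigonometric polynomials to $\zeta$-zeros}\label{sec:transfer}

\begin{proposition}\label{p:transfer}
Let $1/2\le\theta<1$. Suppose that for every large integer $k$ we are given a $K_k$-pair with coefficients $a_k(n),b_k(n)$, and real numbers $\ell_k\ge k$ and $\Delta_k\ge e^{\ell_k}$, such that
\begin{equation}\label{small}
\max_{0<|n|<K_k}|a_k(n)|\le e^{-(1-o(1))\ell_k}\qquad(k\to\infty).
\end{equation}
Then there is a Beurling system with the following properties.
\begin{itemize}
\item[(i)] The series for $\zeta$ converges for $\sigma>1$, and $\zeta(s)-\kappa/(s-1)$ extends holomorphically to $\sigma>\theta$ for some $\kappa>0$.
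\item[(ii)] For $\delta>0$, $\sigma\ge\theta+\delta$ and $|t|\ge1$,
\[
\log|\zeta(s)|\le C_\delta\sqrt{\log(|t|+2)}+3\sum_{k:\ \Delta_k<2|t|}\ell_k.
\]
\item[(iii)] Let $k$ be sufficiently large, $1/2\le\lambda<1$ and $0<|n|<K_k$. If $b_k(n)\ge e^{-\lambda\ell_k}$, then $\zeta$ has a zero $\beta+in\Delta_k$ with $\beta>1-\lambda h$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F_k$ and $f_k$ be the functions of Lemma \ref{l:block} for the $k$th pair and the parameters $\Delta_k$ and
\[
r_k:=\ell_k,\qquad c_k:=\ell_k^{-5},\qquad M_k:=\Big\lceil\frac{\ell_k(\ell_k+11\log\ell_k)}h\Big\rceil.
\]
Then $c_kM_kr_k\ll\ell_k^{-2}\le k^{-2}$. We use only the indices $k\ge k_0$, where $k_0$ is large; in particular $\sum_{k\ge k_0}c_kM_kr_k\le1/4$.

\emph{The primes.} Put
\[
f(u):=\frac{1-e^{-u}}u+\sum_{k\ge k_0}f_k(u),\qquad \Pi(x):=\int_0^{\log x}e^uf(u)\,du.
\]
By \eqref{fupper}, $\sum_k\int_v^{v+1}|f_k|\ll1/(1+v)$. So the series converges in $L^1$ on bounded intervals, and $\Pi(x)\ll x/\log x$. By \eqref{flower}, $f(u)\ge(1-e^{-u})/(2u)$ almost everywhere. Hence $\Pi$ is continuous, increasing and unbounded, and Lemma \ref{l:BV} provides a Beurling system. Its zeta series converges for $\sigma>1$, since $\pi(x)\ll x/\log x$. Lemmas \ref{l:discrete} and \ref{l:block}, with Frullani's integral for the first term of $f$, give
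\begin{equation}\label{product}
\zeta(s)=e^{Z(s)}\,\frac s{s-1}\prod_{k\ge k_0}F_k(s)\qquad(\sigma>1).
\end{equation}

\emph{Continuation.} Fix $s$ with $\sigma\ge\theta$, and drop the index $k$ for the moment. Call $n$ \emph{far} if $|t-n\Delta|\ge\Delta/2$. For such $n$ we have $r/|t-n\Delta|\le1$, and so $|\Phi_n(s)|\le r^2/(t-n\Delta)^2$. Therefore
\[
\sum_{n\text{ far}}|\Phi_n(s)|\le\frac{\pi^2r^2}{\Delta^2}\le1.
\]
Hence the factors of \eqref{Fdef} with $n$ far have product $\exp(O(c))$, with an absolute implied constant. If $|t|\le\Delta/2$, then every $n\ne0$ is far. Thus
\[
F_k(s)=\exp(O(c_k))\qquad(\sigma\ge\theta,\ |t|\le\Delta_k/2).
\]
Since $\Delta_k\to\infty$ and $\sum c_k<\infty$, the product in \eqref{product} converges locally uniformly in $\sigma>\theta$. It is positive at $s=1$, because there the factors belonging to $n$ and $-n$ are conjugate and nonzero. This proves (i).

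\emph{Growth.} For given $s$ and $k$, at most one $n$ is not far. Let $0<\delta<h$ and $\sigma\ge\theta+\delta$. Using $-\log(1-x)\le x+x^2$ for $0\le x\le1/2$, and $M/r^2\ll1$, we find
\[
|\Phi_n(s)|\le\Big(1-\frac{h-\delta}r\Big)^{-M}\le\exp\Big(\Big(1-\frac\delta h\Big)\ell+O(\log\ell)\Big).
\]
By \eqref{small}, for $k\ge k(\delta)$ this implies both $|\Phi_n(s)|\le e^\ell$ and $|a(n)\Phi_n(s)|\le1$. The factor of \eqref{Fdef} belonging to this $n$ then has modulus at most $(1+e^\ell)e^{2c}\le e^{3\ell}$. The finitely many $F_k$ with $k<k(\delta)$ are bounded. Consequently
\[
\log\Big|\prod_{k\ge k_0}F_k(s)\Big|\le O_\delta(1)+3\sum_{k:\ \Delta_k<2|t|}\ell_k.
\]
As $\theta\ge1/2$, the estimate of $Z$ in Lemma \ref{l:discrete} completes the proof of (ii).

\emph{Zeros.} Suppose $b(n)\ge e^{-\lambda\ell}$. We have
\[
\Phi(-\lambda h)\ge e^{\lambda hM/r}\ge e^{\lambda\ell}\ell^{11/2},
\]
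and so
\[
c\,b(n)\Phi(-\lambda h)\ge\ell^{1/2}>1>c\,b(n)\Phi(0).
\]
Hence $c\,b(n)\Phi(z)=1$ for some real $z\in(-\lambda h,0)$. Then $F_k$, and with it $\zeta$, vanishes at $1+z+in\Delta_k$.
\end{proof}

\section{Zeros at the Hal\'asz--Tur\'an abscissa}\label{sec:main}

We write $\Fe_K(y):=\sum_{|n|<K}(1-|n|/K)e^{iny}\ge0$ for the Fej\'er kernel.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $k$ be large and put $K=K_k:=\lceil\exp(k^5)\rceil$. Let $\Q$ be the set of rational primes $q\equiv1\pmod4$ in $(e^k,2e^k]$, so that $\#\Q\gg e^k/k$. Define
\begin{align*}
A(y)&:=\frac1{\#\Q}\sum_{q\in\Q}\frac1q\sum_{v=0}^{q-1}\Fe_K\Big(y+\frac{2\pi v}q\Big),\\
B(y)&:=\frac1{2\,\#\Q}\sum_{q\in\Q}\frac1q\sum_{v=0}^{q-1}\Big(\frac vq\Big)\Fe_K\Big(y+\frac{2\pi v}q\Big),
\end{align*}
where $(\frac vq)$ is the Legendre symbol. Clearly $2|B|\le A$. Since $q\equiv1\pmod4$, the Gauss sum $\sum_v(\frac vq)e^{2\pi inv/q}$ equals $(\frac nq)\sqrt q$. Hence for $|n|<K$
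\[
a(n)=\Big(1-\frac{|n|}K\Big)\frac{\#\{q\in\Q:\ q\mid n\}}{\#\Q},\qquad
b(n)=\Big(1-\frac{|n|}K\Big)\frac1{2\,\#\Q}\sum_{q\in\Q}\Big(\frac nq\Big)\frac1{\sqrt q}.
\]
These coefficients are real and even in $n$, and $a(0)=1$. So $(A,B)$ is a $K$-pair.

An integer $n$ with $0<|n|<K$ has at most $k^4$ prime factors in $\Q$. Therefore
\[
0\le a(n)\ll k^5e^{-k}\qquad(0<|n|<K).
\]
If $n$ is a perfect square with $1\le n\le K/2$, then $(\frac nq)=1$ for all $q\in\Q$ apart from at most $k^4$ primes, where the symbol vanishes. For such $n$ and large $k$ we get
\[
b(n)\ge\frac{1-o(1)}{4\sqrt2}\,e^{-k/2}\ge e^{-(k+4)/2}.
\]

We apply Proposition \ref{p:transfer} with $\ell_k:=k+4$ and $\Delta_k:=\exp(k^4)$. The sum in (ii) runs over $k<(\log2|t|)^{1/4}$, so it is $O(\sqrt{\log(|t|+2)})$. This proves \eqref{growth}, and with (i) also $LH(\theta)$.

By (iii) with $\lambda=1/2$, for every large $k$ and every integer $1\le m\le\sqrt{K_k/2}$ there is a zero with ordinate $m^2\Delta_k$ and real part greater than $1-h/2=(1+\theta)/2$. Given a large $T$, choose $k$ with $\Delta_kK_k\le T<\Delta_{k+1}K_{k+1}$. Then $\log T=k^5+O(k^4)$, and
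\[
N\Big(\frac{1+\theta}2,T\Big)\ge\Big\lfloor\sqrt{K_k/2}\Big\rfloor\ge T^{1/2}\exp\big(-C(\log T)^{4/5}\big).\qedhere
\]
\end{proof}

\section{Zeros close to the boundary of the Lindel\"of half-plane}\label{sec:near}

Theorem \ref{th:main} gives the exponent $1/2$ for every $\sigma\in(\theta,(1+\theta)/2]$. Near $\theta$ one can do better.

\begin{theorem}\label{th:near}
Let $1/2\le\theta<\sigma<(1+\theta)/2$ and $\lambda:=(1-\sigma)/(1-\theta)$. There is a Beurling system satisfying $LH(\theta)$ for which
\[
\limsup_{T\to\infty}\frac{\log N(\sigma,T)}{\log T}\ge(2\lambda-1)^2.
\]
\end{theorem}

The pairs now come from the rank-metric codes of Delsarte and Gabidulin. That many codewords of such a code can be close to a single word is due to Wachter-Zeh \cite{WZ}, following the use of subspace polynomials in \cite{BKR}. We include the short count that we need.

\begin{proof}
Put $\eta:=1-\lambda$, so that $0<\eta<1/2<\lambda$. In this proof implied constants may depend on $\lambda$. For large $k$ let
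\[
m:=2^k,\qquad \nu:=\lfloor\eta m/\lambda\rfloor,\qquad d:=\lceil2\eta m\rceil+1,\qquad D:=m\nu.
\]
Then $\nu<m$ and $d<m$. Choose a rational prime $q\in(2^{m^2+2},2^{m^2+3}]$ and set $\ell=\ell_k:=(m-\nu)\log q$. As $\lambda(m-\nu)\ge(1-2\eta)m\ge m-d+1$ and $D\le m^2$, we have
\begin{equation}\label{threshold}
2^{-D-2}q^{d-m}\ge q^{d-m-1}\ge e^{-\lambda\ell}.
\end{equation}

Let $\FF$ be the field with $q^m$ elements, and let $\C$ be the space of the $\FF_q$-linear maps $x\mapsto\sum_{i=0}^{\nu-1}c_ix^{q^i}$ of $\FF$, with $c_i\in\FF$. A nonzero polynomial of this form has at most $q^{\nu-1}$ roots. So $\C$ has dimension $D$ over $\FF_q$, and $\#\ker L\le q^{\nu-1}$ for $0\ne L\in\C$.

Consider the $m\times m$ matrices over $\FF_q$ that have rank $m-d$ and an invertible upper left block of size $m-d$. Their number is
\[
\#GL_{m-d}(\FF_q)\cdot q^{2d(m-d)}\ge\tfrac14q^{m^2-d^2}.
\]
By averaging over all $\FF_q$-linear maps $\Lambda$ of $\FF$, we therefore find one for which
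\begin{equation}\label{list}
\#\{L\in\C:\ \#\ker(L-\Lambda)=q^d\}\ge\tfrac14q^{D-d^2}.
\end{equation}

Fix a basis of $\C$. For $\bn\in\mathbb Z^D$ let $L_\bn\in\C$ be the element with coordinates $\bn$ modulo $q$. Let $\chi$ be a nontrivial additive character of $\FF$. For $x,w\in\FF$ the map $\bn\mapsto\chi(wL_\bn(x))$ is a character of $\mathbb Z^D$, so it equals $e^{i\bn\cdot\xi(x,w)}$ for some $\xi(x,w)\in\mathbb R^D$. Write
\[
\Fe(\by):=\prod_{i=1}^D\Fe_q(y_i)=\sum_{\max|n_i|<q}\omega(\bn)e^{i\bn\cdot\by},
\]
and define
\begin{align*}
A^*(\by)&:=q^{-2m}\sum_{x,w\in\FF}\Fe(\by+\xi(x,w)),\\
B^*(\by)&:=\tfrac12q^{-2m}\sum_{x,w\in\FF}\Re\chi(w\Lambda(x))\,\Fe(\by+\xi(x,w)).
\end{align*}
Then $2|B^*|\le A^*$. Summing over $w$ shows that the Fourier coefficients of $A^*$ and $B^*$ are
\[
\omega(\bn)\,\frac{\#\ker L_\bn}{q^m}\qquad\text{and}\qquad
\omega(\bn)\,\frac{\#\ker(L_\bn-\Lambda)+\#\ker(L_\bn+\Lambda)}{4q^m},
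\]
respectively. Both are real and even in $\bn$.

Let $A(y)$ and $B(y)$ be the values of $A^*$ and $B^*$ at $\by=y\,(1,2q,\dots,(2q)^{D-1})$. The map $\bn\mapsto n=\sum_in_i(2q)^{i-1}$ is injective on the box $\max|n_i|<q$, and $|n|<K=K_k:=(2q)^D$ there. So $(A,B)$ is a $K$-pair with the coefficients just computed.

A nonzero $\bn$ in the box has $L_\bn\ne0$, whence $|a(n)|\le q^{\nu-m}=e^{-\ell}$ for $n\ne0$. On the other hand, every $L\in\C$ equals $L_\bn$ for some $\bn$ with $\max|n_i|\le q/2$, and then $\omega(\bn)\ge2^{-D}$. By \eqref{threshold} and \eqref{list}, at least $\frac14q^{D-d^2}-1$ nonzero integers $n$ satisfy $b(n)\ge e^{-\lambda\ell}$.

We have $\ell_k\asymp8^k$ and $\log K_k\asymp16^k$. Apply Proposition \ref{p:transfer} with $\Delta_k:=\exp(k\ell_k)$. If $k^*$ is the largest index in the sum in (ii), then this sum is $\ll\ell_{k^*}\le(\log2|t|)/k^*=o(\log|t|)$. Hence $LH(\theta)$ holds.

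For $T:=\Delta_kK_k=q^{(1+o(1))D}$, property (iii) gives $N(\sigma,T)\ge\frac14q^{D-d^2}-1$. Finally, $1-d^2/D\to1-4\eta\lambda=(2\lambda-1)^2$ as $k\to\infty$.
\end{proof}

\section{Ingham and Hal\'asz--Tur\'an type density theorems}\label{sec:upper}

It remains to check that \eqref{Ingham} and \eqref{HT} hold in the class from which our examples are taken.

\begin{theorem}\label{th:upper}
Assume $LH(\theta)$ and fix $\sigma\in(\theta,1)$. Then for every $\ve>0$ and $T\ge2$
\[
N(\sigma,T)\ll T^{\frac{1-\sigma}{1-\theta}+\ve}.
\]
If $\sigma>(1+\theta)/2$, then $N(\sigma,T)\ll T^\ve$.
\end{theorem}

The proof follows classical lines, cf.\ \cite[Chapter 12]{Mon71}. The norms need not be separated, so the usual mean value theorem is replaced by Montgomery's majorant principle \cite[Chapter 7]{Mon94}. The value of $\ve$ may change from line to line.

\begin{lemma}\label{l:large}
Assume $LH(\theta)$. Let $2\le X\le T^{O(1)}$ and $H(t):=\sum_{|g|\le X}c(g)|g|^{-it}$ with $|c(g)|\le1$. If $t_1,\dots,t_R\in[-T,T]$ have mutual distances at least $1$, then
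\begin{align}
\sum_{r=1}^R|H(t_r)|^2&\ll T^\ve\big(X^2+RX^{1+\theta}\big),\label{Halasz}\\
\sum_{r=1}^R|H(t_r)|^2&\ll T^\ve\big(X^2+TX^{2\theta}\big).\label{mean}
\end{align}
\end{lemma}

\begin{proof}
Let $\sum_r|z_r|^2=1$. By Cauchy's inequality and Lemma \ref{l:LH},
\begin{align*}
\Big|\sum_rz_rH(t_r)\Big|^2&\ll X\sum_ge^{-|g|/X}\Big|\sum_rz_r|g|^{-it_r}\Big|^2\\
&\le X\max_r\sum_{r'}|S_X(t_r-t_{r'})|\ll X\big(X+RX^\theta T^\ve\big).
\end{align*}
This is \eqref{Halasz}. Next, the Gaussian has a positive Fourier transform. Expanding the squares and comparing term by term, we obtain
\begin{equation}\label{majorant}
\int_{-\infty}^\infty|H(t)|^2e^{-t^2/T^2}dt\le e^2\int_{-\infty}^\infty|S_X(t)|^2e^{-t^2/T^2}dt\ll X^2+T^{1+\ve}X^{2\theta}.
\end{equation}
The same holds for $H'/\log X$. Now \eqref{mean} follows by summing the inequalities $|H(t_r)|^2\le\int_{|t-t_r|\le1/2}(|H|^2+2|HH'|)\,dt$.
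\end{proof}

\begin{remark}\label{r:half}
The diagonal terms alone contribute $\gg TX$ to the middle integral in \eqref{majorant}. Taking $T=X^2$ shows that $LH(\theta)$ forces $\theta\ge1/2$. This obstruction goes back to Hilberdink \cite{Hil}. Theorem \ref{th:main} thus covers every possible value of $\theta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:upper}]
We use two standard facts. First, every fixed divisor function of $\G$ is $O(|g|^\ve)$; the usual proof applies, since only finitely many primes lie below any bound. Second, the number of zeros with $\beta\ge\sigma$ and $|\gamma-t|\le1$ is $O(\log(|t|+2))$. This consequence of Jensen's formula holds under Axiom A, see \cite[\S2]{Rev22}, and so it applies here by Lemma \ref{l:LH}.

Put $\sigma_0:=(\theta+\sigma)/2$ and $C_0:=2/(\sigma-\sigma_0)$. Fix a small $\delta>0$, and for large $T$ let $X:=T^\delta$ and $Y:=X^{C_0}$. With the M\"obius function $\mu$ of $\G$, write
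\[
G(s):=\zeta(s)\sum_{|g|\le X}\frac{\mu(g)}{|g|^s}=1+\sum_{|g|>X}\frac{\alpha(g)}{|g|^s},\qquad\alpha(g)\ll|g|^\ve.
\]
Let $\rho$ be a zero with $\beta\ge\sigma$ and $\log^2T\le|\gamma|\le T$. We have
\[
e^{-1/Y}+\sum_{|g|>X}\frac{\alpha(g)e^{-|g|/Y}}{|g|^\rho}=\frac1{2\pi i}\int_{(2)}G(\rho+w)\Gamma(w)Y^w\,dw.
\]
Move the line to $\Re w=\sigma_0-\beta$. There is no pole at $w=0$, and the residue at $w=1-\rho$ is $o(1)$. The new integral is $\ll T^{\delta/2}XY^{\sigma_0-\sigma}=T^{-\delta/2}$. The terms with $|g|>Y^2$ contribute $o(1)$. Hence for one of $O(\log T)$ dyadic values $U\in[X,Y^2]$
\begin{equation}\label{detect}
\Big|\sum_{U<|g|\le2U}\alpha(g)e^{-|g|/Y}|g|^{-\rho}\Big|\gg\frac1{\log T}.
\end{equation}
By the local bound for the number of zeros, we can select one $U$ and $R$ zeros satisfying \eqref{detect}, with ordinates $\gamma_r$ at mutual distances at least $1$, such that
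\[
N(\sigma,T)\ll(R+\log T)\log^2T.
\]

Let $H_y(t):=\sum_{U<|g|\le y}\alpha(g)e^{-|g|/Y}|g|^{-it}$. Partial summation in \eqref{detect} gives
\[
\frac{U^\sigma}{\log T}\ll|H_{2U}(\gamma_r)|+\int_U^{2U}|H_y(\gamma_r)|\,\frac{dy}y.
\]
By H\"older's inequality, for bounded integers $j\ge1$,
\begin{equation}\label{power}
R\,U^{2j\sigma}\ll T^\ve\max_{U\le y\le2U}\sum_{r=1}^R|H_y(\gamma_r)^j|^2.
\end{equation}
Here $H_y^j$ is a Dirichlet polynomial over $\G$ of length at most $(2U)^j$, with coefficients $O(T^\ve)$.

Let $j$ be the least integer with $V:=U^j\ge T^{1/(2h)}$. It is bounded in terms of $\delta$ and $\theta$, and $V\le T^{1/(2h)}Y^2$. As $TV^{2\theta}\le V^2$, the estimates \eqref{power} and \eqref{mean} yield
\[
R\ll T^\ve V^{2-2\sigma}\le T^{(1-\sigma)/h+4C_0\delta+\ve}.
\]

If $2\sigma>1+\theta$, we take $j=1$ instead and use \eqref{Halasz}. This gives $RU^{2\sigma}\ll T^\ve(U^2+RU^{1+\theta})$. Since $U\ge T^\delta$, the last term is absorbed by the left side when $\ve$ is small. Thus $R\ll T^\ve U^2\le T^{4C_0\delta+\ve}$.

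As $\delta$ is arbitrarily small, both assertions follow.
\end{proof}

\section{Questions for further work}

We have not determined $E(\sigma)$ for $1/2<\sigma<3/4$. The two sides of \eqref{Erange} agree in the limit at both ends of this interval, and one may ask whether $E(\sigma)=2(1-\sigma)$ throughout. In view of Proposition \ref{p:transfer}, one should look for $K$-pairs with $|a(n)|\le e^{-\ell}$ for $n\neq0$ and $b(n)\ge e^{-\lambda\ell}$ for $K^{\lambda-o(1)}$ values of $n$, where $\ell\to\infty$ and $\ell=o(\log K)$. The squares achieve this for $\lambda=1/2$. We know of no such pairs for $1/2<\lambda<1$.

Our construction provides neither integer norms nor a functional equation, and it gives Axiom A only with exponents above $1/2$. Whether one of these stronger assumptions allows the Hal\'asz--Tur\'an theorem to be extended beyond $3/4$ remains open. By Theorem \ref{th:main}, any such extension has to use more than the Euler product and the Lindel\"of bound in $\Re s>1/2$.

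\end{document}
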